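\documentclass[10pt]{article}

\usepackage[top=3cm,bottom=3cm,left=4cm,right=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\title{The Density of Coprime Cyclotomic Integers\\ with Small Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\dist}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Gal}{Gal}

\def\vZ{\mathbb{Z}}
\def\vQ{\mathbb{Q}}
\def\vR{\mathbb{R}}
\def\vC{\mathbb{C}}
\def\vF{\mathbb{F}}
\def\vA{\mathbb{A}}
\def\vP{\mathbb{P}}
\def\vE{\mathbb{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fe{\mathfrak{e}}
\def\bX{\mathbf{X}}
\def\eps{\varepsilon}

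\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We prove the Ekedahl--Poonen product formula for cyclotomic integers with
bounded coefficients and growing degree $n$, with an error of
$O(\exp(-n^{1/9}))$.
This establishes the coprimality heuristic behind key generation in NTRU
signature schemes for keys with small coefficients.
We also determine how often a random principal ideal has a cyclic quotient,
which explains an observation of Gentry and Halevi.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $K$ be a number field with ring of integers $\cO$.
The pairs of elements which generate the unit ideal of $\cO$ have density
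$1/\zeta_K(2)$~\cite{sittinger,ferraguti}.
More generally, the density of the points at which coprime polynomials take
coprime values is a product of local densities.
This is due to Ekedahl~\cite{ekedahl} and Poonen~\cite{poonen} over $\vZ$; for
global fields, see the recent work of Behajaina, D\`ebes and Widmer~\cite{bdw}.
In all of these results, the field is fixed and the height tends to infinity.

Lattice-based cryptography needs the opposite limit.
In NTRUSign~\cite{ntrusign}, Falcon~\cite{falcon} and Hawk~\cite{hawk}, a secret
key starts from two elements of a cyclotomic ring, or of $\vZ[x]/(x^m-1)$.
The degree $n$ is large, and the coefficients have only a few bits.
The pair then has to be completed to a basis, which is possible when it is
coprime.
\begin{question}\label{qu:coprime}
	Are two random cyclotomic integers with bounded coefficients coprime with
	probability $1/\zeta_K(2)+o(1)$ as the degree grows?
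\end{question}
The difficulty is that there are only $C^n$ such integers, so the box they
come from is too small for a count of lattice points by volume.
Stehl\'e and Steinfeld~\cite{stehle} obtain a lower bound of about
$1/(2\zeta_K(2))$ in $\vZ[x]/(x^n+1)$, with $n$ a power of two, when the
coefficients are Gaussian of width at least a constant times $(n\log n)^{3/2}$.
For coefficients of bounded size we know only of heuristic and experimental
evidence.

The usual algorithms~\cite{ntrusign,pornin} complete the basis by running
Euclid's algorithm on the two norms, and so they ask for more.
\begin{question}\label{qu:norms}
	How often do two such integers have coprime norms?
\end{question}

A third problem concerns a single element $X$.
Gentry and Halevi~\cite{gentryhalevi} need the lattice $X\cO$ to have odd
determinant and a Hermite normal form with only one nontrivial column.
In other words, $\cO/X\cO$ should be cyclic of odd order.
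They observe in experiments that this happens about half of the time.
The density of this normal form for fixed degree and growing coefficients is
the subject of~\cite{hnf}.
\begin{question}\label{qu:cyclic}
	How often is $\cO/X\cO$ cyclic, of order prime to the conductor, as the degree
	grows?
\end{question}

We answer the three questions for all cyclotomic fields.
Our main result, Theorem~\ref{thm:main}, is the Ekedahl--Poonen formula in
growing degree, for any coefficient distribution which is not concentrated in a
residue class.
Corollary~\ref{cor:coprime} deduces a positive answer to
Question~\ref{qu:coprime}, and Theorems~\ref{thm:norms} and~\ref{thm:cyclic}
give Euler products for the other two.

For the small primes we follow a method of Konyagin~\cite{konyagin}, which was
developed for random polynomials in~\cite[Section~5]{bv}
and~\cite[Section~3]{bbk}.
For the large primes we prove an anticoncentration bound, valid however large
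the prime is, and insert it in the elimination argument
of~\cite[Lemma~5.1]{poonen}.
Question~\ref{qu:cyclic} offers no second variable to eliminate, and there we
use an auxiliary polynomial instead.
Section~\ref{sec:values} evaluates the products when the conductor is a power
of two.

\section{Notation}
\label{sec:notation}

Let $m\ge 3$, let $\zeta\in\vC$ be a primitive $m$-th root of unity, and put
$K=\vQ(\zeta)$, $\cO=\vZ[\zeta]$ and $n=\varphi(m)$.
Recall that $n=m^{1-o(1)}$.
We write $\N$ for the absolute norm, $\vF_\fp$ for the residue field of a nonzero
prime ideal $\fp$, $\dist{t}$ for the distance from $t$ to $\vZ$, and
$e(t)=\exp(2\pi i t)$.

For a rational prime $p$, let $m_p$ be the largest divisor of $m$ which is prime
to $p$, and let $f_p$ be the order of $p$ modulo $m_p$.
There are $g_p=\varphi(m_p)/f_p$ prime ideals above $p$.
Each has norm $q_p=p^{f_p}$, and $\zeta$ has order $m_p$ modulo each of them.

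\begin{definition}\label{def:random}
	Let $0<\eps<1$ and $H\ge 3$.
	A probability law on $\vZ\cap[-H,H]$ is \emph{admissible} if it gives mass at
	most $1-\eps$ to every residue class modulo every prime.
	A \emph{random element} of $\cO$ is a sum
	\begin{equation*}
		X=\sum_{i=0}^{\nu-1}a_i\zeta^i,\qquad n\le \nu\le m,
	\end{equation*}
	in which the $a_i$ are independent and have a common admissible law.
	By $\bX=(X_1,\dots,X_r)$ we denote independent random elements, whose laws may
	differ.
\end{definition}

The condition on residue classes is the one used for random matrices
in~\cite{nguyenwood}.
The basic example is $\nu=n$ with coefficients uniform in $\{0,1\}$.
A discrete Gaussian of width $w\in[1,2^n]$ is covered as well, because cutting
it off at $H=nw$ changes all probabilities by $O(\exp(-n))$.

Implied constants may depend on $\eps$, on $r$ and on the polynomials or schemes
fixed in a statement.
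They do not depend on $m$, $\nu$, $H$ or the laws.
Our theorems have the error term
\begin{equation*}
	\Delta=\exp(-n^{1/9})\log H
\end{equation*}
and are trivial for bounded $m$.
We therefore assume throughout that $m$ is large, and we put
\begin{equation*}
	z=\exp(n^{2/17}),\qquad L=\floor{n^{6/25}}.
\end{equation*}
The exponents are chosen so that $\frac19<\frac2{17}$ and
$\frac4{17}<\frac6{25}<\frac14<\frac4{15}<\frac7{25}$.

\begin{definition}
	A prime $\ell$ is \emph{exceptional} if $m_\ell\le m^{1/4}$.
	There is at most one such prime.
	If it exists, let $\fe$ be the product of the prime ideals above $\ell$ and let
	$d=m_\ell$.
	Otherwise, let $\fe=\cO$ and $d=1$.
	All other primes, and the prime ideals above them, are \emph{ordinary}.
	An ordinary prime ideal $\fp$ is \emph{small} if $\N\fp\le z$, and \emph{large}
	if $\N\fp>z$.
\end{definition}

We have $\zeta^d-1\in\fe$ and $\N\fe\le\exp(m^{1/4}\log m)$.
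A cyclotomic polynomial $\Phi_j$ of degree less than $L$ has
$j\le L^{1+o(1)}\le m^{1/4}$, while $\zeta$ has order greater than $m^{1/4}$
modulo an ordinary prime.
Hence
\begin{equation}\label{eq:units}
	\zeta^d-1\notin\fp \quad\text{and}\quad \Phi_j(\zeta)\notin\fp
	\qquad\text{if $\fp$ is ordinary and $\deg\Phi_j<L$.}
\end{equation}

Two simple facts will be used without comment.
A random element takes any given value with probability at most $(1-\eps)^n$,
since $1,\zeta,\dots,\zeta^{n-1}$ are linearly independent.
A nonzero element of $\cO$ whose conjugates have absolute value at most $M$ lies
in at most $n\log_2 M$ prime ideals.

\section{Residues of Random Elements}
\label{sec:residues}

We first show that a random element is equidistributed modulo suitable ideals of
norm less than $2^L$.
Lemmas~\ref{lem:commonroots} and~\ref{lem:konyagin} are a form of Konyagin's
argument~\cite{konyagin}, which we prove in the version needed here.

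Let $\cP_k$ be the set of polynomials of degree less than $k$ with coefficients
in $\{0,\pm1\}$ and nonzero constant term.
Their roots are nonzero algebraic integers of absolute value less than $2$.
Write $M$ for the Mahler measure.
Dobrowolski's theorem~\cite{dobrowolski} gives an absolute constant $c_0>0$ such
that $\log M(\theta)\ge c_0(\log 3k)^{-3}$ for every nonzero algebraic integer
$\theta$ of degree at most $k$ which is not a root of unity.
We set
\begin{equation*}
	s(k)=2+\floor{c_0^{-1}k(\log 3k)^3}.
\end{equation*}

\begin{lemma}\label{lem:commonroots}
	If $B,C\in\cP_k$, then every common complex root of $B(x)$ and $C(x^{s(k)})$ is
	a root of unity.
\end{lemma}
\begin{proof}
	A common root $\theta$ has degree less than $k$, and each of its conjugates
	$\theta'$ satisfies $\abs{\theta'}^{s(k)}<2$.
	Thus $\log M(\theta)<k/s(k)<c_0(\log 3k)^{-3}$.
\end{proof}

\begin{lemma}\label{lem:konyagin}
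	Let $\fq$ be a product of distinct ordinary prime ideals with $\N\fq<2^L$.
	Let $\chi$ be a nontrivial additive character of $\cO/\fq$, and write
	$\chi(\zeta^i)=e(t_i)$.
	Then
	\begin{equation*}
		\sum_{0\le i<n/5}\dist{t_i}^2\ge n^{4/15}.
	\end{equation*}
\end{lemma}
\begin{proof}
	Put $s=s(L)$ and $W=2sL$, and choose the $t_i$ in $[-\frac12,\frac12]$.
	We claim that $\sum_{i<W}t_i^2\ge 1/L$.
	Applying the claim to the characters $x\mapsto\chi(\zeta^{jW}x)$ then gives the
	lower bound $\floor{n/(5W)}/L=n^{7/25-o(1)}$, which is enough.

	Two of the $2^L$ subset sums of $1,\zeta,\dots,\zeta^{L-1}$ agree modulo $\fq$.
	Dividing their difference by a power of $\zeta$, we find $B\in\cP_L$ with
	$B(\zeta)\in\fq$.
	In the same way we find $C\in\cP_L$ with $C(\zeta^s)\in\fq$.
	Let $\tau$ be the linear form on real polynomials of degree less than $W$ given
	by $\tau(x^i)=t_i$.
	If $P$ has integer coefficients, then $e(\tau(P))=\chi(P(\zeta))$.

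	Suppose that the claim fails.
	Let $P$ be one of the polynomials $x^jB(x)$ or $x^jC(x^s)$, of degree less than
	$W$.
	Then $\tau(P)$ is an integer.
	It is also a signed sum of at most $L$ of the $t_i$, so $\abs{\tau(P)}<1$ by the
	Cauchy--Schwarz inequality.
	Hence $\tau(P)=0$.

	Let $G$ be the monic greatest common divisor of $B(x)$ and $C(x^s)$.
	We can write $G=P_1B(x)+P_2C(x^s)$ in $\vQ[x]$, with both summands of degree at
	most $(s+1)(L-1)$.
	Since $(s+2)(L-1)<W$, we get $\tau(x^jG)=0$, and therefore
	\begin{equation*}
		\chi(\zeta^jG(\zeta))=1\qquad\text{for }0\le j<L.
	\end{equation*}
	By Lemma~\ref{lem:commonroots}, $G$ is a product of cyclotomic polynomials of
	degree less than $L$, so $G(\zeta)$ is a unit modulo $\fq$ by~(\ref{eq:units}).
	Moreover $1,\dots,\zeta^{L-1}$ generate the additive group of $\cO/\fq$, because
	$B$ has leading coefficient $\pm1$.
	Thus $\chi$ is trivial, which is a contradiction.
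\end{proof}

To pass to Fourier coefficients, let $a,a'$ be independent copies of a
coefficient and let $\psi\colon\vZ\to\vR$ be any function.
Put $b=a-a'$ and $c=\psi(a)-\psi(a')$.
Then
$\abs{\vE\,e(ta+\psi(a))}^2=\vE\cos 2\pi(bt+c)\le 1-8\,\vE\dist{bt+c}^2$, so for
any real numbers $t_i$ we have
\begin{equation}\label{eq:fourier}
	\abs[\Big]{\vE\, e\Big(\sum_i \big(t_ia_i+\psi(a_i)\big)\Big)}
	\le\exp\Big(-4\,\vE\sum_i\dist{bt_i+c}^2\Big).
\end{equation}
By admissibility, $\vP(p\nmid b)\ge\eps$ for every prime $p$.
Except in Remark~\ref{rem:weight}, we only need $\psi=0$.

\begin{lemma}\label{lem:decay}
	Let $\fq$ be as in Lemma~\ref{lem:konyagin}, and let $\chi$ be an additive
	character of $\cO/\fe\fq=\cO/\fe\times\cO/\fq$ which is nontrivial on the second
	factor.
	For $n/4\le n'\le\nu$ and any $\psi$,
	\begin{equation*}
		\abs[\Big]{\vE\,\chi\Big(\sum_{i<n'}a_i\zeta^i\Big)
		e\Big(\sum_{i<n'}\psi(a_i)\Big)}\le\exp(-\eps n^{4/15}).
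	\end{equation*}
\end{lemma}
\begin{proof}
	Write $\chi(\zeta^i)=e(t_i)$.
	From $\dist{u-v}^2\le2\dist{u}^2+2\dist{v}^2$ we get
	\begin{equation}\label{eq:difference}
		4\sum_{i<n'}\dist{bt_i+c}^2\ge\sum_{i<n'-d}\dist{b(t_{i+d}-t_i)}^2.
	\end{equation}
	The element $\zeta^d-1$ is zero modulo $\fe$ and a unit modulo $\fq$.
	Therefore $\chi_1(x)=\chi((\zeta^d-1)x)$ is a nontrivial character of $\cO/\fq$.
	Fix a prime $p$ dividing its order.
	If $p\nmid b$, then $\chi_1^b$ is nontrivial, and since $n'-d\ge n/5$,
	Lemma~\ref{lem:konyagin} shows that~(\ref{eq:difference}) is at least
	$n^{4/15}$.
	This happens with probability at least $\eps$, and we conclude
	by~(\ref{eq:fourier}).
\end{proof}

\begin{proposition}\label{prop:equidistribution}
	Let $\fq$ be as in Lemma~\ref{lem:konyagin}, and let $\xi$ be uniform in
	$(\cO/\fq)^r$ and independent of $\bX$.
	The laws of $(\bX\bmod\fe,\,\bX\bmod\fq)$ and $(\bX\bmod\fe,\,\xi)$ are at
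	$\ell^1$-distance at most $r\exp(-n^{1/4})$.
\end{proposition}
\begin{proof}
	By independence we may take $r=1$.
	The two laws have the same Fourier coefficient at each character which is
	trivial on $\cO/\fq$.
	At the other characters, the coefficient of the second law vanishes, and
	Lemma~\ref{lem:decay} bounds that of the first.
	By Fourier inversion, the distance is at most
	$\N(\fe\fq)\exp(-\eps n^{4/15})\le\exp(-n^{1/4})$.
\end{proof}

A large prime may have far more residue classes than $X$ has values, so we
cannot ask for equidistribution there.
An upper bound for the mass of a class will be sufficient.
We start with an inequality in the manner of Hal\'asz~\cite{halasz}.
Let $w_1,\dots,w_k$ and $w$ lie in a finite field $\vF$ of characteristic $p$, and
write $\chi(w_j)=e(t_j(\chi))$ for an additive character $\chi$ of $\vF$.
Then
\begin{equation}\label{eq:halasz}
	\vP\Big(\sum_j a_jw_j=w\Big)\le\frac1{\abs{\vF}}\sum_\chi
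	\exp\Big(-4\eps\sum_j\dist{t_j(\chi)}^2\Big).
\end{equation}
Indeed, by~(\ref{eq:fourier}) and Jensen's inequality, the Fourier coefficient at
$\chi$ is bounded by the expectation of $\exp(-4\eps\sum_j\dist{bt_j(\chi)}^2)$
conditioned on $p\nmid b$.
For each such $b$, the map $\chi\mapsto\chi^b$ permutes the characters, so
Fourier inversion gives~(\ref{eq:halasz}).

\begin{lemma}\label{lem:anticoncentration}
	Let $\fp$ be large and let $n/4\le n'\le\nu$.
	Then $\sum_{i<n'}a_i\zeta^i$ lies in any given class modulo $\fp$ with
	probability at most $2/z$.
\end{lemma}
\begin{proof}
	If $\N\fp<2^L$, Lemma~\ref{lem:decay} and Fourier inversion bound the
	probability by $1/\N\fp+\exp(-\eps n^{4/15})\le 2/z$.
	So assume $\N\fp\ge2^L$.
	Put $k=\floor{L^{1/2}(\log L)^{-3}}$ and $s=s(k)$, so that $k^{sk}<2^L$.

	We first show that there is $h\in\{1,s\}$ for which the $2^k$ subset sums of
	$1,\zeta^h,\dots,\zeta^{(k-1)h}$ are distinct modulo $\fp$.
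	If not, there are $B,C\in\cP_k$ with $B(\zeta)\in\fp$ and $C(\zeta^s)\in\fp$.
	Remove all cyclotomic factors from $\pm B$ to obtain a monic polynomial $B_0$.
	By~(\ref{eq:units}) we still have $B_0(\zeta)\in\fp$, so $\vF_\fp$ is a quotient
	of the ring $\vZ[x]/(B_0(x),C(x^s))$.
	By Lemma~\ref{lem:commonroots} this ring is finite, and its order is
	\begin{equation*}
		\prod_{B_0(\theta)=0}\abs{C(\theta^s)}\le k^kM(B_0)^{sk}\le k^{sk}<2^L,
	\end{equation*}
	where we used Landau's inequality $M(B_0)\le M(B)\le\sqrt k$.
	This contradicts $\N\fp\ge 2^L$.

	Now condition on all coefficients except $a_0,a_h,\dots,a_{(k-1)h}$ and
	apply~(\ref{eq:halasz}).
	With $\eta=\eps/20$ we have
	\begin{equation*}
		\exp(-4\eps\dist{t}^2)\le1-2\eps\dist{t}^2
		\le 1-4\eta(1-\eta)\sin^2\pi t=\abs{1-\eta+\eta e(t)}^2.
	\end{equation*}
	Choose two subsets of $\{1,\zeta^h,\dots,\zeta^{(k-1)h}\}$ independently, keeping
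	each element independently with probability $\eta$.
	By Parseval's identity, the right hand side of~(\ref{eq:halasz}) is at most the
	probability that their sums agree modulo $\fp$.
	This requires the subsets to be equal, which has probability
	$(\eta^2+(1-\eta)^2)^k\le(1-\eta)^k$.
	As $k=n^{3/25-o(1)}$, this is less than $1/z$.
\end{proof}

It remains to look at the exceptional prime.

\begin{lemma}\label{lem:exceptional}
	Suppose that $\ell$ is exceptional.
	If $\ell\le m^{1/5}$, the law of $X\bmod\fe$ is at $\ell^1$-distance at most
	$\exp(-n^{1/4})$ from the uniform law.
	If $\ell>m^{1/5}$, then $\vP(X\in\fp)\ll m^{-1/5}$ for each $\fp\mid\fe$.
\end{lemma}
\begin{proof}
	Put $J=\floor{n/d}\ge m^{3/4-o(1)}$.
	For a nontrivial character $\chi$ of $\cO/\fe$, the values $\chi(\zeta^i)$ are
	$\ell$-th roots of unity, have period $d$, and are not all equal to $1$.
	So~(\ref{eq:fourier}) gives $\abs{\vE\chi(X)}\le\exp(-4\eps J/\ell^2)$.
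	If $\ell\le m^{1/5}$, then $J/\ell^2\ge n^{1/3}$, and the first claim follows by
	Fourier inversion.

	For the second claim, condition on all coefficients except
	$a_0,a_d,\dots,a_{(J-1)d}$.
	Then $X\in\fp$ confines their sum to at most one class modulo $\ell$.
	By~(\ref{eq:halasz}) for $\vF_\ell$, with all $w_j=1$, this has probability
	$O(1/\ell+J^{-1/2})$.
\end{proof}

\section{Coprime Cyclotomic Integers}
\label{sec:coprime}

The product of all small primes is much too big for
Proposition~\ref{prop:equidistribution}.
We can nevertheless treat them together, as long as we only record rare events.

\begin{definition}
	Suppose that a set $U_\fp\subseteq\vF_\fp^r$ is given for each small $\fp$.
	Consider a family consisting of $x_\fe\in(\cO/\fe)^r$ and of
	$x_\fp\in\vF_\fp^r$ for each small $\fp$.
	Its \emph{profile} consists of $x_\fe$, the set $S=\{\fp\,:\,x_\fp\in U_\fp\}$,
	and the values $x_\fp$ for $\fp\in S$.
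	The profile of $\bX$ is that of its reductions.
	In the \emph{independent model}, $x_\fe$ has the law of $\bX\bmod\fe$, each
	$x_\fp$ is uniform, and all of these are independent.
\end{definition}

\begin{lemma}\label{lem:profiles}
	Assume that $\abs{U_\fp}\le D\,(\N\fp)^{r-1}$ for a fixed $D\ge1$.
	Then the law of the profile of $\bX$ is at $\ell^1$-distance $O_D(1/z)$ from the
	law of the profile in the independent model.
\end{lemma}
\begin{proof}
	For $p\nmid m$, the $q_p$ are distinct integers of the form $jm+1$, and
	$g_p\le m$.
	For $p\mid m$ we have $g_p<q_p$.
	Hence
	\begin{equation*}
		\lambda:=\sum_{\fp\text{ small}}\frac{\abs{U_\fp}}{(\N\fp)^r}
		\le D\Big(\sum_{j\le z}\frac1j+\log_2m\Big)\le 2D\log z.
	\end{equation*}
	Let $k=\ceil{40D\log z}$.
	Since $k\log z\ll n^{4/17}$, a product of at most $k$ small primes has norm less
	than $2^L$.

	Let $\omega$ be a profile with set $S$, and let $T\supseteq S$ be a set of small
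	primes.
	Denote by $A(T)$ the event that $x_\fp\in U_\fp$ for all $\fp\in T$.
	Denote by $A(\omega,T)$ the event that, in addition, $x_\fe$ and the $x_\fp$ with
	$\fp\in S$ take the values listed in $\omega$.
	If $\abs{S}<k$, the Bonferroni inequalities give, under either law,
	\begin{equation*}
		\abs[\bigg]{\vP(\omega)-\sum_{\substack{T\supseteq S\\ \abs{T}<k}}
		(-1)^{\abs{T\setminus S}}\,\vP(A(\omega,T))}
		\le\sum_{\substack{T\supseteq S\\ \abs{T}=k}}\vP(A(\omega,T)).
	\end{equation*}
	The profiles with $\abs{S}\ge k$ have total probability at most
	$\sum_{\abs{T}=k}\vP(A(T))$.

	Fix $S\subseteq T$ with $\abs{T}\le k$.
	As $\omega$ runs over the profiles with set $S$, the events $A(\omega,T)$
	partition $A(T)$.
	By Proposition~\ref{prop:equidistribution}, their probabilities under the two
	laws differ by at most $r\exp(-n^{1/4})$ in total.
	There are at most $nz$ small primes, hence at most $(3nz)^k$ pairs $(S,T)$.
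	In the independent model, $\sum_{\abs{T}=k}\vP(A(T))\le\lambda^k/k!$.
	Summing over $\omega$, we find that the distance is
	\begin{equation*}
		\ll(3nz)^k\exp(-n^{1/4})+\frac{(2\lambda)^k}{k!}.
	\end{equation*}
	The first term is $\exp(O(n^{4/17})-n^{1/4})$.
	The second is at most $\exp(-k)$, because $k\ge20\lambda$.
	Both are $O(1/z)$.
\end{proof}

For the large primes we follow the induction of~\cite[Lemma~5.1]{poonen}, with
Lemma~\ref{lem:anticoncentration} in place of counting in an interval.

\begin{lemma}\label{lem:tail}
	Let $Y\subseteq\vA^r_\vZ$ be a closed subscheme of dimension at most $r-1$.
	Then
	\begin{equation*}
		\vP\big(\bX\bmod\fp\in Y(\vF_\fp)\text{ for some large }\fp\big)
		\ll \frac{n^2\log H}{z}.
	\end{equation*}
\end{lemma}
\begin{proof}
	We use induction on $r$.
	For $r=0$, the scheme $Y$ is empty.
	For $r\ge1$ we may assume that $Y$ is integral.
	Let $Y'\subseteq\vA^{r-1}_\vZ$ be the closure of its projection, and put
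	$\bX'=(X_1,\dots,X_{r-1})$.
	If $\dim Y'\le r-2$, we apply the induction hypothesis to $Y'$.

	Otherwise $\dim Y'=r-1$.
	Since $\vA^{r-1}_\vZ$ has dimension $r$, some nonzero
	$F\in\vZ[T_1,\dots,T_{r-1}]$ vanishes on $Y'$.
	Since $Y\ne Y'\times\vA^1$, there is a polynomial $G$ vanishing on $Y$ which, as
	a polynomial in $T_r$, has a coefficient $g$ that does not vanish identically on
	$Y'$.
	The large primes $\fp$ with $\bX'\bmod\fp\in Y'(\vF_\fp)$ and $g(\bX')\in\fp$ are
	handled by the induction hypothesis for $Y'\cap\{g=0\}$.
	By the Schwartz--Zippel lemma, $F(\bX')=0$ has probability $O((1-\eps)^n)$.

	Now fix $\bX'$ with $F(\bX')\ne0$.
	Any prime $\fp$ as in the statement contains $F(\bX')$, which leaves
	$O(n\log(mH))$ candidates.
	If $g(\bX')\notin\fp$, the condition $G(\bX)\in\fp$ confines $X_r$ to at most
	$\deg G$ classes modulo $\fp$.
	By Lemma~\ref{lem:anticoncentration}, each class has probability at most $2/z$.
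\end{proof}

Putting the two ranges together gives the product formula.

\begin{theorem}\label{thm:main}
	Let $F_1,\dots,F_k\in\vZ[T_1,\dots,T_r]$ have no common factor in this ring other
	than $\pm1$, and let $c_\fp$ be the number of their common zeros in $\vF_\fp^r$.
	The probability that $F_1(\bX),\dots,F_k(\bX)$ generate the unit ideal of $\cO$
	is
	\begin{equation*}
		\kappa\prod_{\fp\,\nmid\,\fe}\Big(1-\frac{c_\fp}{(\N\fp)^r}\Big)+O(\Delta),
	\end{equation*}
	where $\kappa$ is the probability that they generate the unit ideal modulo $\fe$.
	If there is no exceptional prime greater than $m^{1/5}$, this equals
	\begin{equation*}
		\prod_{\fp}\Big(1-\frac{c_\fp}{(\N\fp)^r}\Big)+O(\Delta).
	\end{equation*}
\end{theorem}
\begin{proof}
	Let $Y\subseteq\vA^r_\vZ$ be defined by the $F_i$.
	No prime ideal of height at most one contains all of them, so $\dim Y\le r-1$.
	Modulo any prime, some $F_i$ is nonzero, and therefore $c_\fp\ll(\N\fp)^{r-1}$.
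	Apply Lemma~\ref{lem:profiles} with $U_\fp=Y(\vF_\fp)$, and Lemma~\ref{lem:tail}.
	They show that the probability in question is
	\begin{equation*}
		\kappa\prod_{\fp\text{ small}}\Big(1-\frac{c_\fp}{(\N\fp)^r}\Big)
		+O\Big(\frac{n^2\log H}{z}\Big).
	\end{equation*}
	The generic fibre of $Y$ has dimension at most $r-2$.
	Hence $c_\fp\ll(\N\fp)^{r-2}$, unless $\fp$ lies above one of finitely many
	primes depending only on $Y$.
	At most $n$ prime ideals have any given norm, so the sum of $c_\fp/(\N\fp)^r$
	over the large primes is $O(n/z)$.
	We can thus extend the product to all ordinary primes.
	The second formula follows from the first part of Lemma~\ref{lem:exceptional}.
\end{proof}

\begin{corollary}\label{cor:coprime}
	For every $m$,
	\begin{equation*}
		\vP(X_1\cO+X_2\cO=\cO)=\frac1{\zeta_K(2)}+O(m^{-3/20}+\Delta).
	\end{equation*}
	The term $m^{-3/20}$ can be omitted if there is no exceptional prime greater than
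	$m^{1/5}$, and in particular if $m$ is a power of two.
\end{corollary}
\begin{proof}
	Take $F_1=T_1$ and $F_2=T_2$, so that $c_\fp=1$.
	Only the case of an exceptional prime $\ell>m^{1/5}$ needs an argument.
	There are at most $d\le m^{1/4}$ prime ideals above $\ell$.
	By Lemma~\ref{lem:exceptional}, $\kappa=1+O(m^{1/4-2/5})$, and the product
	$\prod_{\fp\mid\fe}(1-(\N\fp)^{-2})$ satisfies the same estimate.
\end{proof}

\begin{remark}
	The factor $\kappa$ is needed in general.
	Let $m$ be prime and let the coefficients be uniform in $\{0,\pm1\}$.
	Then $\fe=(1-\zeta)$ and $X\equiv\sum a_i\pmod{\fe}$, so $X\in\fe$ has
	probability of order $m^{-1/2}$.
	For coprime pairs, $1-\kappa$ then has order $m^{-1}$, whereas the Euler factor
	would predict $m^{-2}$.
\end{remark}

We turn to Question~\ref{qu:norms}.
For an ordinary prime $p$, and for the exceptional prime $\ell$ if there is one,
put
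\begin{equation*}
	u_p=\Big(1-\frac1{q_p}\Big)^{g_p},\qquad u_\ell=\vP(\ell\nmid\N X).
\end{equation*}

\begin{theorem}\label{thm:norms}
	Let $X_1$ and $X_2$ be independent copies of a random element $X$.
	Then
	\begin{equation*}
		\vP\big(\gcd(\N X_1,\N X_2)=1\big)
		=\prod_{p\text{ prime}}\big(1-(1-u_p)^2\big)+O(\Delta).
	\end{equation*}
\end{theorem}
\begin{proof}
	A prime $p$ divides $\N X$ exactly when $X$ lies in some prime ideal above $p$.
	For ordinary $p$, these ideals are either all small or all large.
	Apply Lemma~\ref{lem:profiles} with $U_\fp=\{(x_1,x_2)\,:\,x_1x_2=0\}$.
	The profile determines whether the two norms share a prime $p$ which is
	exceptional or has $q_p\le z$.
	In the independent model, the probability that they do not is the corresponding
	part of the product.
	The remaining part is $1+O(n^2/z)$, since $1-u_p\le n/q_p$ for ordinary $p$.

	Finally, fix $X_1\ne0$.
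	There are $O(n^2\log(mH))$ prime ideals above the prime factors of $\N X_1$.
	By Lemma~\ref{lem:anticoncentration}, $X_2$ lies in a large one among them with
	probability $O(n^3z^{-1}\log H)$.
\end{proof}

\section{Cyclic Quotients}
\label{sec:cyclic}

The group $\cO/X\cO$ fails to be cyclic at an unramified prime only if $X$ and
one of its conjugates have a common prime factor there.
These two elements are not independent, so Lemma~\ref{lem:tail} does not apply.
The next lemma takes its place.
We resample a quarter of the coefficients $k$ times, and show that all common
primes which occur divide a single number of logarithmic height about $\sqrt k$.

\begin{lemma}\label{lem:conjugates}
	Let $\sigma\in\Gal(K/\vQ)$ be different from the identity.
	Then
	\begin{equation*}
		\vP(X\in\fp\text{ and }\sigma X\in\fp\text{ for some large }\fp)
		\ll n^2z^{-1/5}\log H.
	\end{equation*}
\end{lemma}
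\begin{proof}
	Call this probability $\rho$, and put $h=\log(mH)$.
	Write $X=V+U$, where $V$ is the sum of the terms with $i<n'=\ceil{n/4}$.
	Let $k=\floor{z^{2/5}}$, and let $V_1,\dots,V_k$ be copies of $V$ which are
	independent of each other and of $U$.
	We say that $j$ is \emph{bad} if some large prime contains both $U+V_j$ and
	$\sigma(U+V_j)$.
	The expected number of bad indices is $k\rho$.

	We first construct a nonzero polynomial $Q\in\vZ[T_1,T_2]$ of degree at most
	$D=\ceil{2\sqrt{mk}}$, depending only on the $V_j$, such that
	\begin{equation*}
		Q(-V_j,-\sigma V_j)=0\qquad\text{for }j=1,\dots,k.
	\end{equation*}
	Represent $-V_j$ and $-\sigma V_j$ by elements of $\vZ[x]/(x^m-1)$ whose
	coefficients have absolute sum at most $mH$, and require the equations to hold
	in that ring.
	This gives $mk$ linear equations, with integer coefficients bounded by $(mH)^D$,
	in $R=\binom{D+2}{2}\ge2mk$ unknowns.
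	Siegel's lemma states that a homogeneous system with integer coefficients bounded
	by $A\ge1$, in $R$ unknowns and with at most $R/2$ equations, has a nonzero
	integer solution bounded by $RA$.
	So we can choose $Q$ with coefficients bounded by $R(mH)^D$.

	Put $\beta=Q(U,\sigma U)$.
	Its conjugates are bounded by $R^2(mH)^{2D}$, so if $\beta\ne0$, it lies in
	$O(nDh)$ prime ideals.
	If $\fp$ contains $U+V_j$ and $\sigma(U+V_j)$, then
	\begin{equation*}
		\beta\equiv Q(-V_j,-\sigma V_j)=0\pmod{\fp}.
	\end{equation*}
	Moreover, different indices rarely share a large prime.
	Indeed, for $i\ne j$, condition on $U$ and $V_i$ with $U+V_i\ne0$, and apply
	Lemma~\ref{lem:anticoncentration} to $V_j$ at each large prime containing
	$U+V_i$.
	This shows that $U+V_i$ and $U+V_j$ have a large prime in common with probability
	$O(nh/z)$.
	If this happens for no pair and $\beta\ne0$, there are $O(nDh)$ bad indices.
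	In any case there are at most $k$, and so
	\begin{equation}\label{eq:rho}
		\rho\ll\frac{nDh}{k}+\frac{k^2nh}{z}+\vP(\beta=0).
	\end{equation}
	The first two terms are $O(n^2z^{-1/5}\log H)$.

	To bound the last term, fix the $V_j$ and put $\iota(x)=(x,\sigma x)\in\vC^2$.
	The curve $Q=0$ has at most $D$ irreducible components.
	For each component $\Gamma$ we estimate $\vP(\iota(U)\in\Gamma)$.
	\begin{enumerate}
	\item Suppose that $\Gamma$ is a line.
	The $x\in K$ with $\iota(x)\in\Gamma$ lie in one coset of a $\vQ$-subspace
	$\Lambda=\{x\in K\,:\,\alpha x+\alpha'\sigma x=0\}$, where
	$(\alpha,\alpha')\in\vC^2$ is nonzero.
	The quotient of two nonzero elements of $\Lambda$ is fixed by $\sigma$, so
	$\dim\Lambda\le n/2$.
	Hence at least $n/4-1$ of the powers $\zeta^i$ with $n'\le i<n$ are linearly
	independent modulo $\Lambda$.
	Once the other coefficients of $U$ are fixed, at most one choice of their
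	coefficients puts $\iota(U)$ on $\Gamma$.
	So the probability is at most $(1-\eps)^{n/4-1}$.

	\item Suppose that $\Gamma$ is not a line.
	Then no nonzero translation preserves $\Gamma$, as it would otherwise contain
	infinitely many collinear points.
	By B\'ezout's theorem, translates of $\Gamma$ by different vectors meet in at
	most $D^2$ points.
	Split $U=U'+U''$ into two sums, each containing at least $n/3$ of the terms with
	$n'\le i<n$.
	Each sum takes any value with probability at most $(1-\eps)^{n/3}$.
	If $\widetilde U$ is an independent copy of $U''$, the Cauchy--Schwarz inequality
	gives
	\begin{align*}
		\vP(\iota(U)\in\Gamma)^2
		&\le\vP\big(\iota(U')\in(\Gamma-\iota(U''))\cap(\Gamma-\iota(\widetilde U))\big)\\
		&\le\vP(U''=\widetilde U)+D^2(1-\eps)^{n/3}
		\le(1+D^2)(1-\eps)^{n/3}.
	\end{align*}
	\end{enumerate}
	Altogether $\vP(\beta=0)\ll D^2(1-\eps)^{n/6}\ll1/z$, and the lemma follows
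	from~(\ref{eq:rho}).
\end{proof}

\begin{theorem}\label{thm:cyclic}
	Put $v_p=u_p\big(1+\frac{n}{p-1}\big)$ if $p\equiv1\pmod m$, and $v_p=u_p$
	otherwise.
	The probability that $\cO/X\cO$ is a finite cyclic group of order prime to $m$ is
	\begin{equation*}
		\prod_{p\text{ prime}}v_p+O(\Delta).
	\end{equation*}
\end{theorem}
\begin{proof}
	For $p\nmid m$, the ring $\cO/(X,p)$ is the product of the fields $\vF_\fp$ with
	$\fp\mid p$ and $X\in\fp$.
	These fields have order $p$ exactly when $p\equiv1\pmod m$.
	So the event in question holds if and only if
	\begin{itemize}
		\item for each $p\equiv1\pmod m$, at most one prime above $p$ contains $X$, and
		\item for every other $p$, no prime above $p$ contains $X$.
	\end{itemize}
	Apply Lemma~\ref{lem:profiles} with $r=1$ and $U_\fp=\{0\}$.
	In the independent model, the conditions at the primes $p$ which are exceptional
	or have $q_p\le z$ are independent, and have probabilities $v_p$.

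	Suppose that the condition fails at an ordinary $p$ with $q_p>z$.
	The primes $p\mid m$ contribute a probability of $O(n^2/z)$, by
	Lemma~\ref{lem:anticoncentration}.
	If $p\nmid m$, then $X$ lies either in two different primes $\fp,\fp'$ above $p$,
	or in a prime $\fp$ of degree $f_p>1$.
	In the first case choose $\sigma$ with $\sigma\fp'=\fp$, and in the second let
	$\sigma$ be the Frobenius automorphism at $p$.
	Then $\sigma\ne1$, and $\fp$ contains $X$ and $\sigma X$.
	Summing Lemma~\ref{lem:conjugates} over $\sigma$, we see that this has
	probability $O(n^3z^{-1/5}\log H)$, which is $O(\Delta)$.

	It remains to complete the product.
	For $p\equiv1\pmod m$ we have $1-v_p\le\binom n2p^{-2}$.
	For the other ordinary primes we have $1-v_p\le n/q_p$, and $q_p$ is a perfect
	power unless $p\mid m$.
	Hence the sum of $1-v_p$ over the ordinary $p$ with $q_p>z$ is $O(n^2z^{-1/2})$.
\end{proof}

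\begin{remark}\label{rem:weight}
	Theorems~\ref{thm:main}, \ref{thm:norms} and~\ref{thm:cyclic} also hold for keys
	of fixed weight, provided that $\kappa$ and $u_\ell$ are computed for such keys
	and are not replaced by Euler factors.
	To be precise, take a list of $\nu$ integers with at most $A$ different values,
	for a fixed $A$, and suppose that its empirical law $\mu$ is admissible.
	A uniformly random arrangement of the list is a sequence of independent samples
	from $\mu$, conditioned on the number of occurrences of each value.
	This event has probability at least $(m+1)^{-A}$, since the prescribed counts are
	the most likely ones.
	Its indicator function is an average of functions $e(t+\sum_i\psi(a_i))$.
	So the bound of Lemma~\ref{lem:decay} only loses a factor $(m+1)^A$, and
	Proposition~\ref{prop:equidistribution} and Lemma~\ref{lem:profiles} are
	unchanged.
	The probabilities of the events involving large primes grow by a factor of at
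	most $(m+1)^{Ar}$, and remain $O(\Delta)$.

	For example, let $m$ be prime, and choose two polynomials with coefficients in
	$\{0,1\}$ whose weights are coprime and lie between $\eps m$ and $(1-\eps)m$.
	No maximal ideal containing $x-1$ contains both.
	They therefore generate the unit ideal of $\vZ[x]/(x^m-1)$, the ring
	of~\cite{ntrusign}, with probability
	$(1-m^{-2})^{-1}\zeta_K(2)^{-1}+O(\exp(-n^{1/9}))$.
\end{remark}

\section{Numerical Values}
\label{sec:values}

The schemes in~\cite{falcon,hawk,gentryhalevi} use $\cO=\vZ[x]/(x^n+1)$, where
$m=2n$ is a power of two.
Here the products depend on the first few primes congruent to $1$ modulo $2n$,
but they stay within fixed bounds.

\begin{proposition}
	Let $m$ be a power of two.
	Up to an error of $O(1/n+\Delta)$, the probabilities in
	Corollary~\ref{cor:coprime} and Theorems~\ref{thm:norms} and~\ref{thm:cyclic} lie
	between the bounds in Table~\ref{tab:values}.
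\end{proposition}
\begin{proof}
	The exceptional prime is $2$, and $\cO/\fe=\vF_2$.
	By Lemma~\ref{lem:exceptional}, it contributes the factors $\frac34$, $\frac34$
	and $\frac12$, up to $O(\Delta)$.
	For odd $p$ write $q_p=2nj+1$, noting that different primes give different $j$.

	In the first row, the odd primes contribute $1+O(1/n)$, because
	$\sum_j n(2nj)^{-2}\ll1/n$.
	In the second row $1-u_p\le1/(2j)$, so they contribute at least
	$\prod_j(1-\frac1{4j^2})=\frac2\pi$.

	In the third row, the primes $p\equiv1\pmod{2n}$ contribute at least
	\begin{equation*}
		\prod_{j\ge1}\Big(1-\frac1{8j^2}\Big)=\frac{\sin(\pi/\sqrt8)}{\pi/\sqrt8}>0.806.
	\end{equation*}
	For any other odd $p$, the order $f_p$ is even.
	Thus $q_p=w^2$ with $w>1$ and $w\equiv\pm1\pmod n$, and the sum of $n/q_p$ over
	these primes is $O(1/n)$.
\end{proof}

\begin{table}[htp]
	\centering
	\caption{Asymptotic bounds in $\vZ[x]/(x^n+1)$, for $n$ a power of two.}
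	\label{tab:values}
	\begin{tabular}{|l|r|r|}
		\hline
		{}                            & at least                 & at most \\
		\hline
		coprime elements              & $3/4$                    & $3/4$   \\
		coprime norms                 & $3/(2\pi)=0.477\ldots$   & $3/4$   \\
		cyclic quotient of odd order  & $0.403$                  & $1/2$   \\
		\hline
	\end{tabular}
\end{table}

In particular, for large $n$ and $H\le n2^n$, each of the three tests is passed
after a bounded expected number of trials.
The last row is consistent with the rate observed in~\cite{gentryhalevi}.
These statements are asymptotic.
We have not made the implied constants explicit, so they do not certify a
particular degree such as $n=512$.
They also do not take into account the length conditions which the signature
schemes impose on their keys.

\end{document}
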